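\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\Inv}{\textsf{Inv}}
\newcommand{\Res}{\textsf{Res}}
\newcommand{\Cor}{\textsf{Cor}}
\newcommand{\Spec}{\textsf{Spec}}
\newcommand{\car}{\textsf{char}}
\newcommand{\SL}{\mathbf{SL}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cH}{\mathcal H}
\newcommand{\oM}{\overline M}
\newcommand{\n}{\mathsf n}

\begin{document}
\title{Cohomological invariants of finite Coxeter groups\\ over an arbitrary field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove Serre's splitting principle for every finite Coxeter group over every field, with values in any cycle module or in the cohomology of any finite Galois module. Nothing is assumed about the characteristic or about the field of definition of the reflection representation. We then compute all the invariants with values in any cycle module. Besides the expected ones, indexed by the classes of involutions, new invariants come from the dihedral components whose order is divisible by $16$.
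\end{abstract}

\section*{Introduction}
Fix a field $k_0$, with absolute Galois group $\Gamma_{k_0}$, and a finite group $G$. Let $M$ be a functor from the finitely generated extensions of $k_0$ to abelian groups. An invariant of $G$ with values in $M$ is a natural transformation $H^1(-,G)\to M$, and these invariants form a group $\Inv_{k_0}(G,M)$. We take for $M$ either the Galois cohomology $H^*(-,C)$ of a finite $\Gamma_{k_0}$-module $C$, or a cycle module $M=\bigoplus M_n$ in the sense of Rost \cite{Ro}, such as Milnor $K$-theory.

Let $W$ be a finite Coxeter group. Following Serre, we call \emph{cube} an abelian subgroup of $W$ generated by reflections. The \emph{splitting principle} asserts that an invariant of $W$ which vanishes on every cube is zero. Serre proved it for symmetric groups and announced it for Weyl groups (\cite{GMS}, 24.9 and 25.15). The following cases have been established since.

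\begin{thm}[Ducoat, Gille--Hirsch, Serre]\label{known}
The splitting principle holds in each of the following situations.
\begin{enumerate}
\item[(a)] $k_0$ has characteristic zero and contains a field of definition of the reflection representation of $W$, and $M=H^*(-,C)$ \textup{(\cite{Du}, Theorem 2)}.
\item[(b)] $W$ is an orthogonal reflection group over $k_0$, the characteristic of $k_0$ does not divide $|W|$, and $M$ is a cycle module \textup{\cite{GH}}.
\item[(c)] $W$ is a Weyl group, $k_0$ has characteristic $\neq2$, and $M=H^*(-,\Z/2\Z)$ \textup{\cite{Se18}}.
\end{enumerate}
\end{thm}

The proofs use a reflection representation defined over $k_0$. For dihedral $2$-groups over $\Q$, for instance, no such representation exists in general, even after an extension of odd degree. Our first result removes all the hypotheses.

\begin{thm}\label{main}
Let $W$ be a finite Coxeter group and let $k_0$ be any field. Let $M$ be a cycle module over $k_0$, or let $M=H^*(-,C)$ for a finite $\Gamma_{k_0}$-module $C$ of any order. If $a\in\Inv_{k_0}(W,M)$ vanishes on every cube of $W$, then $a=0$.
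\end{thm}

It follows that normalized invariants are always killed by $2$, and that the negligibility criterion of \cite{Du} extends from Weyl groups to all finite Coxeter groups.

We next determine the invariants. Let $\Sigma$ be the set of conjugacy classes of involutions of $W$, the identity included. The degree of $\sigma\in\Sigma$ is the multiplicity of the eigenvalue $-1$ in the real reflection representation. For a Weyl group and $\car(k_0)\ne2$, Serre \cite{Se18} found a basis $(e_\sigma)_{\sigma\in\Sigma}$ of the invariants modulo $2$. Hirsch \cite{Hi} computed the invariants of Weyl groups in cycle modules killed by $2$, in characteristic prime to $|W|$. His thesis also treats the other types, under hypotheses on the ground field.

In general the answer depends on the arithmetic of $k_0$. Suppose that $\car(k_0)\neq 2$, and write
\[W=W_0\times W_1\times\dots\times W_h,\]
where $W_1,\dots,W_h$ are the irreducible components of type $I_2(m_i)$ with $8\mid m_i$. Put $F_i=k_0(\zeta_i+\zeta_i^{-1})$, where $\zeta_i$ is a root of unity whose order is the largest power of $2$ dividing $m_i$. For $\sigma\in\Sigma$, let $J(\sigma)$ be the set of $i\geq1$ such that the component of $\sigma$ in $W_i$ is $-1$. For $J\subset\{1,\dots,h\}$, set
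\[M_n(k_0)_J=\{\mu\in M_n(k_0)\mid 2\mu=0\text{ and }\mu_{F_i}=0\text{ for all }i\in J\}.\]

\begin{thm}\label{structure}
Let $W$ be a finite Coxeter group and let $M$ be a cycle module over a field $k_0$. If $k_0$ has characteristic $2$, every element of $\Inv_{k_0}(W,M)$ is constant. Otherwise,
\[\Inv_{k_0}(W,M_n)\simeq M_n(k_0)\oplus\bigoplus_{\sigma\in\Sigma,\ \sigma\neq1}\ \bigoplus_{J\subset J(\sigma)}M_{n-\deg\sigma}(k_0)_J.\]
\end{thm}

The terms with $J=\emptyset$ correspond to Serre's basis. They are the only ones if all the $F_i$ equal $k_0$, for example for the types $H_3$ and $H_4$ over any field of characteristic $\neq2$. On the other hand, the dihedral group of order $16$ has over $\Q$ an additional invariant modulo $2$ of degree $3$, attached to the class $(2)\in H^1(\Q,\Z/2\Z)$.

For Weyl groups, we replace the reflection representation by a torus, whose quotient by $W$ is an affine space in every characteristic. The main difficulty lies in the dihedral $2$-groups. There we compute the invariants on the Weil restriction of $\SL_2$ along a cyclic extension. The ramification is supported on two \emph{disjoint} divisors, one for each class of maximal cubes. This gives the vanishing theorem, and a Mayer--Vietoris argument then produces the new invariants.

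\section*{Acknowledgments}
The study of residues on a versal torsor, with induction through centralizers of reflections, is Serre's strategy, as carried out in \cite{Du} and \cite{GH}. The use of reflection subgroups of suitable index and the indexing of invariants by involutions are also due to Serre \cite{Se18}; in \cite{Se22} he announces that such subgroups yield certain cases of the splitting principle. The isogeny of Section \ref{dih} is of a kind that is classical in the construction of generic cyclic extensions \cite{Sa}. The norm map of Section \ref{sl2} is Shintani's \cite{Sh}.

\section{Finite Coxeter groups and their cubes}\label{cox}
A finite Coxeter group is here a finite group $W$ generated by orthogonal reflections of a Euclidean space $V$. Its irreducible components are Weyl groups or have type $H_3$, $H_4$ or $I_2(m)$. The group of type $I_2(m)$ is the dihedral group $\mathbb D_m$ of order $2m$.

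\begin{defn}
A \emph{frame} is a set $B$, possibly empty, of pairwise commuting reflections of $W$. We denote by $H_B\simeq(\Z/2\Z)^B$ the cube that it generates, and by $u_B$ the product of its elements.
\end{defn}

We use the following standard facts (\cite{Se22}, \S1 and \S2). The pointwise stabilizer of a subset of $V$ is generated by reflections. The centralizer of a reflection $s$ is the direct product of $\langle s\rangle$ and the stabilizer of a root of $s$. The order of a product of two reflections divides an entry of the Coxeter matrix. Every involution is of the form $u_B$, and $u_B$ has degree $|B|$.

\begin{lem}\label{indices}
Let $W$ be of type $H_3$, $H_4$, or $I_2(m)$ with $m$ not a prime power. Then the indices of the proper reflection subgroups of $W$ have greatest common divisor $1$.
\end{lem}

\begin{proof}
In $I_2(m)$, take the subgroups $I_2(\ell^n)$, where $\ell^n$ runs over the maximal prime powers dividing $m$. In $H_3$, the subgroups of types $A_1^3$, $A_2$, $I_2(5)$ have indices $15$, $20$, $12$. The roots of $H_4$ form the binary icosahedral group in the quaternions (\cite{Hu}, 2.13). Its subgroups of orders $24$, $12$, $20$ are root systems of types $D_4$, $A_2\times A_2$, $I_2(5)\times I_2(5)$. The corresponding indices are $75$, $400$, $144$.
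\end{proof}

A \emph{plane move} replaces a frame $B_0\sqcup B_1$ by a frame $B_0\sqcup B_1'$, where $|B_1|=|B_1'|=2$ and $u_{B_1}=u_{B_1'}$.

\begin{lem}\label{moves}
Two frames $B,B'$ with $u_B=u_{B'}$ are connected by a sequence of conjugations and plane moves.
\end{lem}

\begin{proof}
We use induction on $|B|$, the case $|B|\leq1$ being clear. Replacing $W$ by the pointwise stabilizer of the fixed space of $u_B$, and $V$ by the orthogonal of that space, we may assume that $u_B=-1$. If $B$ and $B'$ share a reflection $s$, we apply the induction hypothesis to $B\setminus\{s\}$ and $B'\setminus\{s\}$ in the stabilizer of a root of $s$.

In general, pick $s\in B$ and $s'\in B'$. If $ss'$ has odd order, then $s$ and $s'$ are conjugate, and we are reduced to the previous case. Otherwise $\langle s,s'\rangle$ has a central involution $u$ of degree $2$. Write $-u=u_{B_0}$. The frames $B_0\sqcup\{s,su\}$ and $B_0\sqcup\{s',s'u\}$ have product $-1$ and differ by a plane move. The first meets $B$ and the second meets $B'$.
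\end{proof}

\section{The vanishing theorem over an arbitrary field}
Extensions $k/k_0$ are finitely generated. This is harmless for Galois cohomology, since every torsor is defined over such an extension. Unless otherwise stated, $M$ is a cycle module over $k_0$.

\subsection{Ramification and specialization}
For a smooth $k$-variety $X$, let $A^i(X,M)$ be the cohomology of Rost's complex $\bigoplus_{x\in X^{(i)}}M(k(x))$. If $X$ is irreducible, $A^0(X,M)$ consists of the elements of $M(k(X))$ which are unramified, that is, have zero residue, at every prime divisor. We use the following properties (\cite{Ro}, \S\S1, 2, 5, 8 and 12).
\begin{enumerate}
\item[(M1)] $M(k)$ is a module over Milnor's ring $K^M_*(k)$. There are corestrictions for finite extensions, which satisfy the projection formula, and $\Cor\circ\Res$ is multiplication by the degree.
\item[(M2)] Residues commute with restriction up to the ramification index. A class which comes from a subfield of the valuation ring is unramified, and specializes to its restriction to the residue field.
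\item[(M3)] $A^0(-,M)$ is contravariant on smooth varieties. In particular $\alpha\in A^0(X,M)$ has a value $\alpha(x)\in M(k')$ at each $x\in X(k')$. It is computed on $X_{k'}$ by successive specializations along a regular system of parameters at $x$.
\item[(M4)] The groups $A^i$ have localization and Mayer--Vietoris sequences, and are invariant under affine bundles. The map $M(k)\to M(k(t))$ is injective, and $A^0(\mathbb G_{m,k},M)=M(k)\oplus\{t\}\cdot M(k)$.
\end{enumerate}

Let $G$ be a finite group and let $a\in\Inv_{k_0}(G,M)$. The first lemma is Rost's specialization theorem (see \cite{GMS}, 11.1, and \cite{GH}, \S3). We include a short proof, valid over imperfect fields.

\begin{lem}\label{spec}
Let $x$ be a point of a smooth irreducible $k$-variety $X$ and let $T$ be a $G$-torsor over $\mathcal O_{X,x}$. Then $a(T_{k(X)})$ is unramified in a neighbourhood of $x$, and its value at $x$ is $a(T_{k(x)})$.
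\end{lem}

\begin{proof}
By (M3), it suffices to treat a torsor $T$ over a discrete valuation ring $R$ essentially of finite type over $k_0$. Let $Z$ be a faithful linear representation of $G$ over $k_0$. Let $R'$ be the local ring of the vector bundle $(T\times Z)/G\to\Spec(R)$ at the generic point of its special fibre. That fibre dominates $Z/G$. Hence $R'$ contains the field $k_0(Z)^G$, and $T_{R'}$ is the pull-back of the torsor $k_0(Z)/k_0(Z)^G$. By (M2), the lemma holds for $R'$. Now $R'/R$ has ramification index $1$ and a purely transcendental residue extension. By (M2) and (M4), the lemma holds for $R$.
\end{proof}

\begin{lem}\label{residue}
Let $\Delta$ be a prime divisor of a smooth irreducible $k$-variety with function field $K$. A class $\alpha\in M(K)$ is unramified at $\Delta$ in each of the following cases.
\begin{enumerate}
\item[(a)] $\alpha=a(\varphi)$, where $\varphi:\Gamma_K\to G$ maps a decomposition group at $\Delta$ into a subgroup on which $a$ vanishes.
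\item[(b)] $\alpha$ vanishes over a compositum $KF$, where $F/k_0$ is a finite Galois extension which embeds in $k(\Delta)$.
\end{enumerate}
\end{lem}

\begin{proof}
In both cases $\alpha$ vanishes over a finite extension of $K$ to which the valuation extends with ramification index $1$ and the same residue field. In (a) this is the decomposition field in the extension cut out by $\varphi$, and in (b) it is $KF$. We conclude by (M2).
\end{proof}

\begin{lem}\label{transfer}
\begin{enumerate}
\item[(a)] If $a$ vanishes on a subgroup $H$ of $G$, then $(G:H)\,a=0$.
\item[(b)] If $k_0$ has characteristic $p>0$ and $G$ is a $p$-group, then $a$ is constant.
\end{enumerate}
\end{lem}

\begin{proof}
(a) A torsor $T$ over $k$ reduces to $H$ over each factor of the \'etale algebra of $T/H$, which has degree $(G:H)$. Apply (M1).

(b) Let $H\simeq\Z/p\Z$ be central in $G$, and let $\varphi:\Gamma_k\to G$. Multiply $\varphi$ by the Artin--Schreier $H$-torsor over $\mathbb A^1_k$. Lemma \ref{spec} and (M4) give $a(\varphi\chi)=a(\varphi)$ for every $\chi:\Gamma_k\to H$. Since $H^2(k,\Z/p\Z)=0$, every homomorphism $\Gamma_k\to G/H$ lifts to $G$. So $a$ comes from an invariant of $G/H$, and we conclude by induction on $|G|$.
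\end{proof}

\subsection{Versal torsors over an affine space}
\begin{defn}
A smooth, affine, geometrically irreducible $k_0$-variety $Z$ with a faithful action of $W$ is \emph{good} if:
\begin{enumerate}
\item $Z/W$ is an affine space;
\item for every $W$-torsor $T$ over an infinite field $k$, the $k$-points of the twist $(T\times Z)/W$ are dense;
\item the inertia group of each prime divisor of $Z$, that is, its pointwise stabilizer, is trivial or generated by one reflection.
\end{enumerate}
\end{defn}

\begin{lem}\label{good}
Let $W\neq1$, let $Z$ be good and let $a\in\Inv_{k_0}(W,M)$. Let $\alpha$ be the value of $a$ on the torsor $k_0(Z)/k_0(Z)^W$.
\begin{enumerate}
\item[(a)] If $\alpha$ belongs to $M(k_0)$, then $a$ is the constant invariant $\alpha$.
\item[(b)] If $\alpha$ is ramified at the image of a prime divisor of $Z$, this divisor is fixed pointwise by a reflection on whose centralizer $a$ does not vanish.
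\item[(c)] If $a$ vanishes on the centralizers of all the reflections, then $a=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $Z^0$ be the open set on which $W$ acts freely. By condition 2, every torsor over an infinite field is a fibre of $Z^0\to Z^0/W$. Thus (a) follows from Lemma \ref{spec}, after replacing $k$ by $k(t)$ if $k$ is finite.

If the inertia group of a divisor is trivial, then $Z\to Z/W$ is \'etale at its generic point and Lemma \ref{spec} applies. If the inertia group is $\langle s\rangle$, the decomposition group centralizes $s$, and we use Lemma \ref{residue}(a). This proves (b).

In (c), the class $\alpha$ is unramified on the affine space $Z/W$, hence constant. So $a$ is constant, and it vanishes on the trivial torsor.
\end{proof}

\begin{prop}\label{weyl}
Let $W$ be a Weyl group with weight lattice $P$. Over any field $k_0$, the torus $Z=\Spec(k_0[P])$ is good.
\end{prop}

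\begin{proof}
The algebra $k_0[P]^W$ is polynomial, on the orbit sums of the fundamental weights (\cite{Bo}, VI, \S3, no.\ 4, Theorem 1, which holds over any ring). A twist of $Z$ is a torus, so it is unirational. The fixed scheme of $w\in W$ is $\Spec(k_0[P/(w-1)P])$, whose codimension is the rank of $w-1$. Hence every nontrivial element of the inertia group of a divisor is a reflection. The determinant is then injective on this group, which has order at most $2$.
\end{proof}

\subsection{Torsors under a dihedral group}\label{dih}
Let $m=\ell^n\geq3$, where $\ell$ is a prime different from $\car(k_0)$, and let $\zeta$ be a primitive $m$-th root of unity. We define a quadratic \'etale $k_0$-algebra $E_0$, an extension $F/k_0$ and an element $\rho\in E_0\otimes F$. If $\ell$ is odd, set
\[E_0=k_0\times k_0,\qquad F=k_0(\zeta),\qquad \rho=(\zeta,\zeta^{-1}).\]
If $\ell=2$, set $E_0=k_0[\iota]/(\iota^2+1)$ and
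\[F=k_0(\zeta+\zeta^{-1}),\qquad \rho=\frac{\zeta+\zeta^{-1}}2+\frac{\zeta^{1-m/4}+\zeta^{m/4-1}}2\,\iota.\]
We write $R_F=R\otimes_{k_0}F$ for any $k_0$-algebra $R$. In a quadratic \'etale algebra, we denote the conjugation by $v\mapsto\bar v$ and the norm by $\n(v)=v\bar v$.

In both cases, multiplication by $\rho$ has eigenvalues $\zeta$ and $\zeta^{-1}$. Together with $s:v\mapsto\bar v$, it generates a group $D=\langle\rho\rangle\rtimes\langle s\rangle\simeq\mathbb D_m$ of isometries of $(E_0\otimes F,\n)$. The centralizer of any reflection of $D$ is a cube.

\begin{lem}\label{split}
If $F=k_0$, the affine plane $Z$ underlying $E_0$ is good for $D$. Consequently, for any $F$, an invariant of $D$ which vanishes on the cubes vanishes over every extension containing $F$.
\end{lem}

\begin{proof}
We have $k_0[Z]^D=k_0[v\bar v,\,v^m+\bar v^m]$, as one sees on monomials in $v,\bar v$ after splitting $E_0$. The twists of $Z$ are vector spaces. A nontrivial rotation fixes only the origin, so the inertia group of a divisor meets $\langle\rho\rangle$ trivially. The last assertion follows from Lemma \ref{good}(c), applied over $F$.
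\end{proof}

Assume from now on that $N=[F:k_0]\geq2$. The extension $F/k_0$ is cyclic; let $\tau$ generate its Galois group. We have $\tau(\rho)=\rho^r$, where $r>1$ has order $N$ modulo $m$, and $r\equiv1\bmod4$ if $\ell=2$. We may arrange that
\begin{equation}\label{r}
(r^N-1)/m\ \text{ is prime to }\ell .
\end{equation}
Indeed, if $\ell\mid N$, this is automatic: $r^{N/\ell}-1$ is divisible by $\ell$ (by $4$ if $\ell=2$) but not by $m$, and the $\ell$-adic valuation of $r^N-1$ is larger by exactly one. If $\ell\nmid N$, one of $r$ and $r+m$ satisfies (\ref{r}). In characteristic $p>0$ we may also take $r$ divisible by $p$, by the Chinese remainder theorem.

Let $S$ be the $k_0$-torus with $S(R)=\{t\in E_0\otimes R_F\mid \n(t)=1\}$, and let
\[\psi:S\to S,\qquad\psi(t)=\tau(t)\,t^{-r}.\]
Over a separable closure, $S$ is $\mathbb G_m^N$ and $\tau$ permutes the factors cyclically. So $\psi$ is an \'etale isogeny of degree $r^N-1$. By (\ref{r}), its kernel is $A\times A'$, where $A=\langle\rho\rangle$ is constant and $A'$ has order prime to $\ell$.

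Let $R$ be a local $k_0$-algebra and let $\chi\in H^1(R,\langle s\rangle)$. Denote by $E$, $S_\chi$, $A_\chi$, $A'_\chi$ the twists by $\chi$ of $E_0$, $S$, $A$, $A'$. The $D$-torsors above $\chi$ are the images $[\chi,x]$ of the classes $x\in H^1(R,A_\chi)$. We have an exact sequence
\begin{equation}\label{seq}
S_\chi(R)\longrightarrow H^1(R,A_\chi)\oplus H^1(R,A'_\chi)\longrightarrow H^1(R,S_\chi)\overset{\psi}{\longrightarrow}H^1(R,S_\chi).
\end{equation}
Since $E_F$ is semilocal, $H^1(R,S_\chi)=R_F^\times/\n(E_F^\times)$, and this group is killed by $2$. Let $\delta:S_\chi(R)\to H^1(R,A_\chi)$ be the first component of the connecting map.

\begin{lem}\label{translation}
Let $R=k$ be a field, and let $Y$ be the $k$-variety of units of the algebra $E_F$.
\begin{enumerate}
\item[(a)] A class in $A^0(Y,M)$ which vanishes over $k(Y)F$ belongs to $M(k)$.
\item[(b)] Let $a\in\Inv_{k_0}(D,M)$ vanish over every extension containing $F$. Then $a([\chi,x+\delta(t)])=a([\chi,x])$ for all $x\in H^1(k,A_\chi)$ and $t\in S_\chi(k)$.
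\end{enumerate}
\end{lem}

\begin{proof}
The variety $Y$ is the complement, in an affine space, of the norm hypersurfaces of the field factors of $E_F$. Geometrically, such a hypersurface is a union of hyperplanes indexed by the embeddings of the factor. Its function field therefore contains a copy of that factor, hence of $F$. Now (a) follows from Lemma \ref{residue}(b) and (M4).

For (b), apply Lemma \ref{spec} and (a) to the torsor $[\chi,x+\delta(y/\bar y)]$ over $Y$. By Hilbert's Theorem 90, every $t$ is of the form $y/\bar y$ with $y\in Y(k)$.
\end{proof}

\begin{prop}\label{odd}
If $\ell$ is odd, an invariant $a\in\Inv_{k_0}(D,M)$ which vanishes on the cubes is zero.
\end{prop}

\begin{proof}
The group $H^1(k,A_\chi)$ has odd exponent, so it maps to zero in $H^1(k,S_\chi)$. By (\ref{seq}), $\delta$ is surjective. Lemmas \ref{split} and \ref{translation} give $a([\chi,x])=a([\chi,0])$, and $[\chi,0]$ comes from the cube $\langle s\rangle$.
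\end{proof}

\subsection{Dihedral $2$-groups and twisted conjugacy in $\SL_2$}\label{sl2}
We keep the notation of Section \ref{dih}, with $\ell=2$ and $N\geq2$. For a local $k_0$-algebra $R$, consider the pairs $(d,c)\in R^\times\times R_F^\times$ such that
\[\tau(c)/c\in\n(E_F^\times),\qquad\text{where }E=R[\sqrt d].\]
Let $\cH(R)$ be the set of these pairs, with $d$ taken modulo squares and $c$ modulo $\n(E_F^\times)$.

A torsor $[\chi,x]$ determines the twist $E=R[\sqrt d]$ of $E_0$, and the image $c$ of $x$ in $H^1(R,S_\chi)$. Equivalently, $c\,\n$ is the twist of the quadratic form $(E_0\otimes R_F,\n)$ by the torsor. Since $r$ and the order of $A'$ are odd, (\ref{seq}) shows that we obtain a \emph{surjective} map
\[\pi:H^1(R,D)\to\cH(R),\]
and that $[\chi,x]$ and $[\chi,x']$ have the same image only if $x-x'$ lies in the image of $\delta$. By Lemma \ref{translation}, an invariant which vanishes over the extensions containing $F$ thus factors through $\cH$.

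Let $X=R_{F/k_0}(\SL_2)$, so that $X(R)=\SL_2(R_F)$.

\begin{lem}\label{X}
We have $A^0(X_k,M)=M(k)$ for every $k/k_0$. If $M$ vanishes on all the extensions containing $F$, then $A^1(X,M)=0$.
\end{lem}

\begin{proof}
The first column makes $X$ an affine bundle over $R_{F/k_0}(\mathbb A^2\setminus\{0\})=\mathbb A^{2N}\setminus\Lambda$. Geometrically, $\Lambda$ is a union of linear subspaces of codimension $2$, indexed by the embeddings of $F$. This gives the first assertion. Moreover, $\Lambda$ is irreducible over $k_0$ and $k_0(\Lambda)$ contains $F$. The localization sequence embeds $A^1(\mathbb A^{2N}\setminus\Lambda,M)$ in $M(k_0(\Lambda))$, which gives the second.
\end{proof}

For $g\in X(R)$, let $\phi=g\circ\tau$, a semilinear automorphism of $R_F^2$. Set
\[\Phi=\phi^N=g\,\tau(g)\cdots\tau^{N-1}(g),\qquad z(g)=\textsf{Tr}(\Phi),\qquad q_g(v)=\det(v,\Phi v).\]
As $\tau(\Phi)=g^{-1}\Phi g$, the trace $z(g)$ lies in $R$. We thus get a morphism $z:X\to\mathbb A^1$. Let $U\subset X$ be the open set where $z\neq\pm2$.

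The binary form $q_g$ has discriminant $z(g)^2-4$, and $q_g(\phi v)=\tau(q_g(v))$. Let $R$ be local and $g\in U(R)$, and put $d=z(g)^2-4$. Diagonalizing over the semilocal ring $R_F$, we get $q_g\simeq c\,\langle1,-d\rangle$. This form represents $\tau(c)$, so $\tau(c)/c$ is a norm. Hence $g$ defines a class
\[[g]=(d,c)\in\cH(R).\]

There is a converse construction. Let $(d,c)$ represent an element of $\cH(k)$, and let $E=k[\sqrt d]$. Call $w\in E_F^\times$ \emph{admissible} if $\n(w)=\tau(c)/c$. For such a $w$, write
\[\nu(w)=w\,\tau(w)\cdots\tau^{N-1}(w)=\xi+\eta\sqrt d\qquad(\xi,\eta\in k).\]
Then $\xi^2-d\eta^2=1$. Suppose that $\eta\neq0$, and define on $E_F$
\begin{equation}\label{triple}
\phi(v)=w\,\tau(v),\qquad\omega(v,v')=\frac c\eta\,\textsf{Im}(\bar vv'),
\end{equation}
where $\textsf{Im}$ is the coefficient of $\sqrt d$. The form $\omega$ is alternating and unimodular over $k_F$, and $\omega(\phi v,\phi v')=\tau(\omega(v,v'))$. In a basis with $\omega(v_1,v_2)=1$, the map $\phi$ therefore has a matrix $g(w)\in X(k)$. It is well defined up to twisted conjugation $g\mapsto b^{-1}g\,\tau(b)$, with $b\in X(k)$.

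Since $\phi^N$ is multiplication by $\nu(w)$, we have $z(g(w))^2-4=4d\eta^2$ and $\omega(v,\phi^Nv)=c\,\n(v)$. Thus
\begin{equation}\label{converse}
g(w)\in U(k)\qquad\text{and}\qquad[g(w)]=(d,c).
\end{equation}
Multiplying $w$ by an element $t\in E$ of norm $1$ multiplies $\nu(w)$ by $t^N$. So if $k$ is infinite, there is an admissible $w$ with $\eta\neq0$, and $U(k)\to\cH(k)$ is surjective.

\begin{lem}\label{onU}
Let $a\in\Inv_{k_0}(D,M)$ vanish over every extension containing $F$. There is a class $\alpha\in A^0(U,M)$ such that $\alpha(g)=a([g])$ for all $k/k_0$ and all $g\in U(k)$.
\end{lem}

\begin{proof}
Let $\alpha$ be the value of $a$ on the class of the generic point of $U$. If $R$ is any local ring of $U_k$, the class in $\cH(R)$ of the tautological point lifts to a $D$-torsor over $R$, because $\pi$ is surjective. Apply Lemma \ref{spec} to this torsor.
\end{proof}

\begin{prop}\label{even}
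If $\ell=2$, an invariant $a\in\Inv_{k_0}(D,M)$ which vanishes on the cubes is zero.
\end{prop}

\begin{proof}
By Lemma \ref{split}, Lemma \ref{onU} applies. Let $\alpha\in A^0(U,M)$ be the resulting class, and let $\Delta$ be a component of $X\setminus U$. Geometrically, $z$ is the smooth product map $\SL_2^N\to\SL_2$ followed by the trace, whose fibres over $\pm2$ are reduced quadric cones. So $z^2-4$ vanishes to order one along $\Delta$.

Let $K=k_0(X)$, and let $\varphi:\Gamma_K\to D$ lift the class of the generic point, so that $\alpha=a(\varphi)$. The induced character $\Gamma_K\to D/A$ is ramified at $\Delta$, since it twists $E_0$ into $K[\sqrt{z^2-4}]$. The image of an inertia group is therefore not contained in $A$. This image is cyclic, because $D$ is a $2$-group and the residue characteristic is not $2$. So it is generated by a reflection. The decomposition group maps into the centralizer of this reflection, which is a cube. By Lemma \ref{residue}(a), $\alpha$ is unramified at $\Delta$.

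By Lemma \ref{X}, $\alpha$ is constant. As $U(k)\to\cH(k)$ is surjective for infinite $k$, the invariant $a$ is constant; for finite $k$ we pass to $k(t)$. It vanishes on the trivial torsor, so $a=0$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{proofmain}
We first treat cycle modules, by induction on $|W|$ and for all ground fields at once. The case $|W|\leq2$ is trivial. Let $a$ vanish on the cubes. By induction, it vanishes on every proper reflection subgroup.

Suppose that $W=W'\times W''$ is reducible, and fix $T'\in H^1(k,W')$. Let $T''$ be a torsor under a cube of $W''$, over an extension $k'/k$. The invariant $a(-,T'')$ of $W'$ over $k'$ vanishes on the cubes, so it is zero. Hence the invariant $a(T',-)$ of $W''$ over $k$ vanishes on the cubes, and it is zero too. Thus $a=0$.

Now let $W$ be irreducible of rank at least $2$.
\begin{itemize}
\item If $W$ is a Weyl group, the centralizers of reflections are proper reflection subgroups. We conclude by Proposition \ref{weyl} and Lemma \ref{good}(c).
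\item If $W$ has type $H_3$, $H_4$, or $I_2(m)$ with $m$ not a prime power, we conclude by Lemmas \ref{indices} and \ref{transfer}(a).
\item If $W=\mathbb D_{\ell^n}$ with $\ell\neq\car(k_0)$, we use Lemma \ref{split} when $F=k_0$, and Proposition \ref{odd} or \ref{even} otherwise.
\item If $W=\mathbb D_{p^n}$ with $p=\car(k_0)$, then $a$ vanishes on a Sylow $p$-subgroup by Lemma \ref{transfer}(b). It also vanishes on the subgroup generated by one reflection, which has index $p^n$. We conclude by Lemma \ref{transfer}(a).
\end{itemize}

Finally, let $a$ take values in $H^i(-,C)$. We may split $C$ into its primary components. If the order of $C$ is invertible in $k_0$, then $H^i(-,C)$ is the degree $i$ part of the cycle module $\bigoplus_nH^n(-,C(n-i))$, where $C(j)$ is the Tate twist (\cite{Ro}, \S\S1--2), and we are done.

Suppose that $C$ is $p$-primary, with $p=\car(k_0)$. Then $H^i(-,C)=0$ for $i\geq2$. For $i=0$, restriction maps are injective and $a$ vanishes on trivial torsors, so $a=0$. Let $i=1$, let $Z$ be a faithful linear representation of $W$, and let $L=k_0(Z)$. The class $a(L/L^W)$ vanishes over $L$, so it is the inflation of a homomorphism $f:W\to C^{\Gamma_L}=C^{\Gamma_{k_0}}$. It also vanishes over $L^{\langle s\rangle}$ for each reflection $s$. Inflation being injective in degree one, we get $f(s)=0$, whence $f=0$. A torsor $T$ over $k$ is induced from $L/L^W$ over the function field of $(T\times Z)/W$. This field is purely transcendental over $k$, so $H^1(k,C)$ injects into its cohomology, and $a(T)=0$. \qed

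\section{Applications}
\subsection{Invariants of cubes and $2$-torsion}
Let $B$ be a frame. If $\car(k_0)\neq2$, an element of $H^1(k,H_B)$ is a family $x=(x_s)_{s\in B}$ of square classes. For $I\subset B$, put $\{x\}_I=\prod_{s\in I}\{x_s\}\in K_{|I|}^M(k)/2$. The next lemma is the form for cycle modules of \cite{GMS}, 16.4.

\begin{lem}\label{cube}
Let $k_0$ have characteristic $\neq2$. Each $a\in\Inv_{k_0}(H_B,M)$ can be written uniquely as $a(x)=\sum_{I\subset B}\{x\}_I\cdot\lambda_I$, with $\lambda_I\in M(k_0)$ and $2\lambda_I=0$ for $I\neq\emptyset$.
\end{lem}

\begin{proof}
Let $|B|=1$. Lemma \ref{spec} and (M4), applied to the Kummer torsor over $\mathbb G_m$, give unique $\lambda,\lambda'$ such that $a(x)=\lambda+\{x\}\cdot\lambda'$ for all $x\in k^\times$. Taking $x=t^2$ and the residue at $t=0$, we get $2\lambda'=0$. In general, fix all the variables but one. By uniqueness, the two coefficients are invariants in the fixed variables, and we conclude by induction.
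\end{proof}

An invariant is \emph{normalized} if it vanishes on the trivial torsor.

\begin{cor}\label{two}
In the situation of Theorem \ref{main}, every normalized invariant of $W$ is killed by $2$. If $k_0$ has characteristic $2$ and $M$ is a cycle module, every normalized invariant is zero.
\end{cor}

\begin{proof}
For cycle modules, both assertions hold on cubes by Lemmas \ref{cube} and \ref{transfer}(b), hence on $W$. For a $p$-primary module $C$ in characteristic $p$, the argument of Section \ref{proofmain} shows that a normalized invariant is determined by a homomorphism $W\to C$. Such a homomorphism is killed by $2$.
\end{proof}

\subsection{Negligible classes and Witt invariants}
Let $C$ be a finite abelian group with trivial action. A class $x\in H^i(G,C)$ is \emph{negligible} if $\varphi^*(x)=0$ for every field $k$ and every $\varphi:\Gamma_k\to G$.

\begin{cor}
Let $W$ be any finite Coxeter group. A class $x\in H^i(W,C)$ is negligible if and only if its restrictions to the cubes are. If $i>0$, then $2x$ is negligible.
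\end{cor}

\begin{proof}
Apply Theorem \ref{main} and Corollary \ref{two} to the invariant $\varphi\mapsto\varphi^*(x)$ over each prime field.
\end{proof}

\begin{cor}
Over any field of characteristic $\neq2$, the splitting principle holds for the invariants of $W$ with values in the Witt ring or in Milnor--Witt $K$-theory.
\end{cor}

\begin{proof}
Let $a$ be a Witt invariant which vanishes on the cubes, and let $I$ denote the fundamental ideal. If $a$ takes values in $I^n$, its image in $I^n/I^{n+1}\simeq K_n^M/2$ (see \cite{OVV}) is zero by Theorem \ref{main}. So $a$ takes values in $\bigcap_nI^n$, which is zero by the Arason--Pfister theorem. The second case follows, since $K_n^{MW}(k)$ embeds naturally in the product of $K_n^M(k)$ and the Witt ring \cite{Mo}.
\end{proof}

\section{Invariants attached to involutions}
From now on, $\car(k_0)\neq2$. Let $a\in\Inv_{k_0}(W,M)$. By Lemma \ref{cube}, there are unique elements $\lambda_B(a)\in M(k_0)$, indexed by the frames and killed by $2$ for $B\neq\emptyset$, such that
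\[\Res_W^{H_B}(a)(x)=\sum_{I\subset B}\{x\}_I\cdot\lambda_I(a)\qquad\text{for every frame }B.\]
The coefficient $\lambda_I(a)$ does not depend on $B\supset I$, as one sees by setting $x_s=1$ for $s\notin I$. Conjugate frames have the same coefficient. By Theorem \ref{main}, the coefficients determine $a$.

For Weyl groups, the following invariants are those of \cite{Se18}. We give a construction which is uniform in $W$.

\begin{prop}\label{esigma}
Let $\sigma\in\Sigma$ have degree $j$. There is an invariant $e_\sigma\in\Inv_{k_0}(W,K_j^M/2)$ whose restriction to each cube $H_B$ is
\[x\mapsto\sum_{I\subset B,\ u_I\in\sigma}\{x\}_I.\]
\end{prop}

\begin{proof}
Let $u\in\sigma$. Its centralizer $C(u)$ acts on the eigenspace $V_u^-=\ker(u+1)$. Let $\varepsilon\in H^j(W,\Z/2\Z)$ be the corestriction from $C(u)$ of the Stiefel--Whitney class $w_j(V_u^-)$.

We restrict $\varepsilon$ to $H_B$ by the double coset formula. Corestriction from a proper subgroup of $H_B$ is zero modulo $2$, because restriction to that subgroup is surjective. So the result is the sum of the classes $w_j(V_{u'}^-)$, over the $u'\in\sigma$ which commute with $H_B$.

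As an $H_B$-module, $V$ is the sum of a trivial module and of the root lines $L_s$, for $s\in B$. These lines afford distinct nontrivial characters. Hence $w_j(V^-_{u'})=0$ unless $V_{u'}^-=\bigoplus_{s\in I}L_s$ for some $I\subset B$. In that case $u'=u_I$, and $w_j(V^-_{u'})$ is the product of the characters indexed by $I$.

It remains to put $e_\sigma(\varphi)=\varphi^*(\varepsilon)$, and to identify $H^j(k,\Z/2\Z)$ with $K_j^M(k)/2$ by Voevodsky's theorem \cite{Vo}.
\end{proof}

\section{Cohomological invariants of dihedral $2$-groups}
We return to the notation of Section \ref{dih}, with $m=2^n\geq4$. The frames of $D$ with two elements are the sets $\{\rho^js,-\rho^js\}$. They form two conjugacy classes, according to the parity of $j$. We choose the representatives
\[B_+=\{s,-s\},\qquad B_-=\{\rho s,-\rho s\},\]
and we denote by $H_+$ and $H_-$ the corresponding cubes.

\subsection{A relation between the two cubes}
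\begin{prop}\label{relation}
For every $a\in\Inv_{k_0}(D,M)$, the difference $\lambda_{B_+}(a)-\lambda_{B_-}(a)$ vanishes over $F$.
\end{prop}

\begin{proof}
We may assume that $F=k_0$. Subtracting from $a$ a constant and invariants of the form $e_\sigma\cdot\mu$ does not change the difference. So we may assume that $a$ vanishes on $H_-$, and we must show that $\lambda_{B_+}(a)=0$.

Let $Z$ be as in Lemma \ref{split}. Put $f_0=(v^{m/2}-\bar v^{m/2})/\iota\in k_0[Z]$ and
\[f=f_0^2=2(v\bar v)^{m/2}-v^m-\bar v^m.\]
Then $k_0[Z]^D=k_0[v\bar v,f]$, and $f$ vanishes on the mirrors $v=\rho^j\bar v$ with $j$ even. The other reflections have centralizers conjugate to $H_-$. By Lemma \ref{good}(b), the generic value $\alpha$ of $a$ is unramified outside $f=0$. By (M4),
\[\alpha=\mu+\{f\}\cdot\mu',\qquad\text{with }\mu,\mu'\in M(k_0).\]
Over $k_0(Z)$ the torsor is trivial, so $\mu+2\{f_0\}\cdot\mu'=0$. The function $f_0$ has a simple zero along the line $v=\bar v$. Taking the residue there gives $2\mu'=0$, and then $\mu=0$.

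The group $D$ acts on $f_0$ through a character $D\to\{\pm1\}$. This character defines an invariant with values in $K^M_1/2$, whose generic value is $\{f\}$. By Lemma \ref{good}(a), $a$ is the product of this invariant with $\mu'$. Its restriction to $H_+$ is $(\{x_s\}+\{x_{-s}\})\cdot\mu'$, so $\lambda_{B_+}(a)=0$.
\end{proof}

\subsection{An invariant which separates the two cubes}
We now show that there is no further relation. Put
\[\oM(k)=K_*^M(k)\big/\big(2K_*^M(k)+\Cor_{k_F/k}K_*^M(k_F)\big),\]
where the corestriction is summed over the field factors of $k_F$. The subgroups divided out are stable under restrictions, corestrictions, products and residues (\cite{Ro}, rules R1--R3). So $\oM$ is a cycle module. It vanishes on every extension containing $F$.

\begin{thm}\label{theta}
There is an invariant $\theta\in\Inv_{k_0}(D,\oM_2)$ whose restriction to $H_+$ is $x\mapsto\{x\}_{B_+}$ and whose restriction to $H_-$ is zero.
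\end{thm}

If $F=k_0$, then $\oM=0$. We thus assume that $N\geq2$, and we use the notation of Section \ref{sl2}. Choose $\zeta'$ with $\zeta'^2=\zeta$, and set
\[c_+=\epsilon_+=1,\qquad c_-=2+\zeta+\zeta^{-1}=(\zeta'+\zeta'^{-1})^2,\qquad\epsilon_-=\frac{\zeta'^r+\zeta'^{-r}}{\zeta'+\zeta'^{-1}}.\]
Since $r$ is odd, $\epsilon_-$ is a polynomial in $\zeta+\zeta^{-1}$ with integer coefficients. So it lies in $F$, and $\tau^j(\epsilon_-)$ is obtained on replacing $\zeta'$ by $\zeta'^{r^j}$. The product of these conjugates telescopes, and $\zeta'^{r^N}=-\zeta'$ by (\ref{r}). Therefore
\begin{equation}\label{eps}
\tau(c_\pm)/c_\pm=\epsilon_\pm^2\qquad\text{and}\qquad N_{F/k_0}(\epsilon_\pm)=\pm1.
\end{equation}

\begin{lem}\label{cubesH}
If a torsor comes from $H_\pm$, its class in $\cH(k)$ has a representative $(d,c)$ for which some admissible $w$ satisfies $\nu(w)=\pm1$, with the same sign.
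\end{lem}

\begin{proof}
The group $H_+$ acts diagonally in the orthogonal basis $(1,\iota)$ of $E_0\otimes F$, and $H_-$ does so in the orthogonal basis $(1+\rho,\iota(1+\rho))$. These vectors have norms $c_+$ and $c_-$ respectively. The twist of $\n$ by $(x_1,x_2)\in H^1(k,H_\pm)$ is thus $c_\pm\langle x_1,x_2\rangle$. By (\ref{eps}), we may take $c=c_\pm x_1$ and $w=\epsilon_\pm$.
\end{proof}

Let $e\in\Inv_{k_0}(D,\oM_2)$ be the image of the invariant attached to the involution $-1$ by Proposition \ref{esigma}. Its restriction to $H_\pm$ is $\{x\}_{B_\pm}$. Lemma \ref{onU} gives a class $\alpha\in A^0(U,\oM)$ with $\alpha(g)=e([g])$.

Consider the open sets $U_+=\{z\neq-2\}$ and $U_-=\{z\neq2\}$. They cover $X$, and their intersection is $U$. By Lemma \ref{X}, $A^1(X,\oM)=0$. The Mayer--Vietoris sequence therefore gives classes of degree $2$
\[\alpha_\pm\in A^0(U_\pm,\oM)\qquad\text{such that}\qquad\alpha=\alpha_++\alpha_-.\]
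They have the two following properties.
\begin{enumerate}
\item[(P1)] $\alpha_\pm$ is invariant under twisted conjugation. Indeed, for $g\in U_\pm(k)$, its pull-back by $b\mapsto b^{-1}g\,\tau(b)$ lies in $A^0(X_k,\oM)=\oM(k)$.
\item[(P2)] $\alpha_\pm$ takes a constant value $\mu_\pm\in\oM_2(k_0)$ on the lower triangular matrices with diagonal $(\epsilon_\pm,\epsilon_\pm^{-1})$. Indeed, these matrices form an affine space, on which $z=\pm2$ by (\ref{eps}).
\end{enumerate}

\begin{lem}\label{descent}
Let $(d,c)$ represent an element of $\cH(k)$. There are unique elements $\theta_\pm(d,c)\in\oM_2(k)$ such that
\[\alpha_\pm(g(w))=\theta_\pm(d,c)_{k'}\]
for every extension $k'/k$ and every admissible $w$ over $k'$ with $\eta\neq0$. If some admissible $w_0$ over $k$ satisfies $\nu(w_0)=1$ (resp.\ $-1$), then $\theta_+(d,c)=\mu_+$ (resp.\ $\theta_-(d,c)=\mu_-$).
\end{lem}

\begin{proof}
Uniqueness follows by taking $k'=k(t)$. Fix an admissible $w_0$, and let $Y$ be the variety of units of $E_F$. By Hilbert's Theorem 90, the admissible elements over $k'$ are the $w=w_0\,y/\bar y$ with $y\in Y(k')$. We view $w$, $\xi$ and $\eta$ as functions on $Y$; the function $\eta$ is not identically zero.

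On the open set $\eta\neq0$, the basis $(1,\eta\sqrt d/c)$ makes $g(w)$ a morphism to $U$. Let $\beta_\pm\in\oM_2(k(Y))$ be the pull-back of $\alpha_\pm$. By (\ref{converse}),
\begin{equation}\label{sum}
\beta_++\beta_-=e(d,c)\in\oM_2(k).
\end{equation}
We claim that $\beta_+$ and $\beta_-$ are unramified on the whole of $Y$.

Let $R$ be the local ring of $Y$ at a point $y_0$ where $\eta$ vanishes. In the local ring $R/\eta R$ we have $\xi^2=1$, hence $\nu(w)=\pm1$. We fix this sign. By (\ref{eps}), the element $\epsilon_\pm^{-1}w$ has norm $1$ in the cyclic Galois extension $(E\otimes_kR/\eta R)_F$ of the semilocal ring $E\otimes_kR/\eta R$. By Hilbert's Theorem 90, it has the form $v/\tau(v)$ there. Lift $v$ to a unit of $(E\otimes_kR)_F$. Then
\[w\,\tau(v)/v=w_1+\eta w_2\sqrt d,\qquad\text{with }w_1,w_2\in R_F\text{ and }w_1\equiv\epsilon_\pm\bmod\eta .\]
Put $c'=c\,\n(v)\in R_F^\times$. Over $k(Y)$, the vectors $v_1=v$ and $v_2=\eta\sqrt d\,v/c'$ satisfy $\omega(v_1,v_2)=1$ for the form (\ref{triple}). In this basis, $\phi$ has the matrix
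\[g'=\begin{pmatrix}w_1&\eta^2d\,w_2/\tau(c')\\ c'w_2&c'w_1/\tau(c')\end{pmatrix}.\]
Its entries lie in $R_F$, so $g'\in X(R)$. Its value at $y_0$ is lower triangular with diagonal $(\epsilon_\pm,\epsilon_\pm^{-1})$, so $g'\in U_\pm(R)$. By (P1), $\beta_\pm=\alpha_\pm(g')$. Hence $\beta_\pm$ is unramified near $y_0$, and $\beta_\pm(y_0)=\mu_\pm$ by (P2). By (\ref{sum}), $\beta_\mp$ is unramified near $y_0$ as well. This proves the claim.

By Lemma \ref{translation}(a), the classes $\beta_\pm$ are constant, and we call them $\theta_\pm(d,c)$. If $\nu(w_0)=\pm1$, evaluating at $y_0=1$ gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theta}]
Multiplying $d$ by a square does not change the data (\ref{triple}). Multiplication by $y\in E_F^\times$ identifies the data attached to $(c\,\n(y),\,w\,\tau(y)/y)$ with those attached to $(c,w)$. By (P1), $\theta_\pm(d,c)$ therefore depends only on the class of $(d,c)$ in $\cH(k)$. By uniqueness, it is compatible with field extensions.

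Composing with $\pi$, we get invariants $\theta_\pm$ of $D$ with $\theta_++\theta_-=e$. By Lemmas \ref{cubesH} and \ref{descent}, $\theta_\pm$ equals $\mu_\pm$ on $H_\pm$. The trivial torsor comes from both cubes, so $\mu_++\mu_-=0$. Put $\theta=\theta_--\mu_-$. It vanishes on $H_-$, and on $H_+$ it equals $e-\mu_+-\mu_-=e$.
\end{proof}

\section{Cohomological invariants of all finite Coxeter groups}
We now prove Theorem \ref{structure}. The case of characteristic $2$ is Corollary \ref{two}, so we keep the assumption $\car(k_0)\neq2$.

For $1\leq i\leq h$, the quotient of $W_i$ by its group of rotations of odd order is a dihedral $2$-group $D$. The two conjugacy classes of two-element frames of $W_i$ map to the classes of $B_+$ and $B_-$. We call \emph{positive} the frames of the first class. For a frame $B$ of $W$, let $J(B)$ be the set of $i\geq1$ such that $B\cap W_i$ is a positive two-element frame. If $u_B\in\sigma$, then $J(B)\subset J(\sigma)$, and every subset of $J(\sigma)$ arises in this way.

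\begin{lem}\label{necessary}
Let $a\in\Inv_{k_0}(W,M)$. The coefficient $\lambda_B(a)$ depends only on the class $\sigma$ of $u_B$ and on $J=J(B)$. If we denote it by $\lambda(\sigma,J)$, then $\lambda(\sigma,J)-\lambda(\sigma,J\setminus\{i\})$ vanishes over $F_i$ for each $i\in J$.
\end{lem}

\begin{proof}
Consider a plane move from $B_0\sqcup B_1$ to $B_0\sqcup B_1'$. The frames $B_1$ and $B_1'$ generate a dihedral group which centralizes $B_0$. After a conjugation inside this group, both lie in one of its Sylow $2$-subgroups $D=\mathbb D_{2^n}$. Suppose that they are not conjugate in $D$. Then $n\geq2$, and we may take them to be $B_+$ and $B_-$. Let $F$ be the field attached to $D$.

For $k\supset F$ and $x\in H^1(k,H_{B_0})$, restrict $a$ to $H_{B_0}\times D$ and apply Proposition \ref{relation} to the invariant $a(x,-)$ over $k$. We get
\[\sum_{I\subset B_0}\{x\}_I\cdot\big(\lambda_{I\sqcup B_+}(a)-\lambda_{I\sqcup B_-}(a)\big)=0.\]
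By the uniqueness in Lemma \ref{cube}, the plane move does not change the image of the coefficient in $M(F)$.

For a plane move inside $W_i$ with $i\geq1$, we have $F\subset F_i$. For a plane move inside $W_0$ we have $F=k_0$, because no entry of the Coxeter matrix of $W_0$ is divisible by $8$. Finally, for $i\geq1$, the conjugacy class of $B\cap W_i$ is determined by $\sigma$ and $J(B)$. Both assertions now follow from Lemma \ref{moves}, applied to $W_0$.
\end{proof}

Let $\theta_i$ be the pull-back to $W$ of the invariant of Theorem \ref{theta} for the above quotient of $W_i$. For $\sigma\neq1$ and $J\subset J(\sigma)$, let $\sigma^J$ be the class obtained from $\sigma$ on replacing by $1$ its components in the $W_i$ with $i\in J$. For $\mu\in M_{n-\deg\sigma}(k_0)_J$, set
\[a_{\sigma,J}(\mu)=e_{\sigma^J}\cdot\prod_{i\in J}\theta_i\cdot\mu\ \in\ \Inv_{k_0}(W,M_n).\]
The product is computed by lifting the values of $e_{\sigma^J}$ and of the $\theta_i$ to Milnor $K$-theory. It does not depend on the lifts, by the projection formula and the conditions $2\mu=0$ and $\mu_{F_i}=0$. For $\mu\in M_n(k_0)$, let $a_{1,\emptyset}(\mu)$ be the constant invariant $\mu$. The following statement is the precise form of Theorem \ref{structure}.

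\begin{thm}
Every $a\in\Inv_{k_0}(W,M_n)$ can be written uniquely as
\[a=\sum_{\sigma\in\Sigma}\ \sum_{J\subset J(\sigma)}a_{\sigma,J}(\mu_{\sigma,J}),\]
with $\mu_{1,\emptyset}\in M_n(k_0)$ and $\mu_{\sigma,J}\in M_{n-\deg\sigma}(k_0)_J$ for $\sigma\neq1$.
\end{thm}

\begin{proof}
By Theorem \ref{theta}, the restriction of $\theta_i$ to $H_B$ is $\{x\}_{B\cap W_i}$ if $i\in J(B)$, and zero otherwise. With Proposition \ref{esigma}, this gives
\[\lambda_B(a_{\sigma,J}(\mu))=\begin{cases}\mu&\text{if }u_B\in\sigma\text{ and }J\subset J(B),\\0&\text{otherwise.}\end{cases}\]
By Theorem \ref{main} and Lemma \ref{necessary}, the required identity is therefore equivalent to the equations
\[\lambda(\sigma,J')=\sum_{J\subset J'}\mu_{\sigma,J}\qquad(\sigma\in\Sigma,\ J'\subset J(\sigma)).\]
By M\"obius inversion, their unique solution is
\[\mu_{\sigma,J}=\sum_{J'\subset J}(-1)^{|J\setminus J'|}\lambda(\sigma,J').\]
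For $\sigma\neq1$, this element is killed by $2$. For $i\in J$, group the terms in pairs $J'$, $J'\setminus\{i\}$. Lemma \ref{necessary} then shows that $\mu_{\sigma,J}$ vanishes over $F_i$. So it belongs to $M_{n-\deg\sigma}(k_0)_J$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Bo} N. Bourbaki, \emph{Groupes et alg\`ebres de Lie}, Chapitres IV--VI, Hermann, 1968.
\bibitem{Du} J. Ducoat, \emph{Cohomological invariants of finite Coxeter groups}, arXiv:1112.6283 (2011).
\bibitem{GMS} S. Garibaldi, A. Merkurjev and J.-P. Serre, \emph{Cohomological invariants in Galois cohomology}, University Lecture Series 28, Amer. Math. Soc., 2003. References are to Part I.
\bibitem{GH} S. Gille and C. Hirsch, \emph{On the splitting principle for cohomological invariants of reflection groups}, Transform. Groups 27 (2022); arXiv:1908.08146.
\bibitem{Hi} C. Hirsch, \emph{On the decomposability of mod 2 cohomological invariants of Weyl groups}, Comment. Math. Helv. 95 (2020); arXiv:1805.04670. The first arXiv version is his Diplomarbeit, \emph{Cohomological invariants of reflection groups}.
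\bibitem{Hu} J. E. Humphreys, \emph{Reflection groups and Coxeter groups}, Cambridge University Press, 1990.
\bibitem{Mo} F. Morel, \emph{Sur les puissances de l'id\'eal fondamental de l'anneau de Witt}, Comment. Math. Helv. 79 (2004), 689--703.
\bibitem{OVV} D. Orlov, A. Vishik and V. Voevodsky, \emph{An exact sequence for $K^M_*/2$ with applications to quadratic forms}, Ann. of Math. 165 (2007), 1--13.
\bibitem{Ro} M. Rost, \emph{Chow groups with coefficients}, Doc. Math. 1 (1996), 319--393.
\bibitem{Sa} D. J. Saltman, \emph{Generic Galois extensions and problems in field theory}, Adv. Math. 43 (1982), 250--283.
\bibitem{Se18} J.-P. Serre, \emph{Cohomological invariants mod 2 of Weyl groups}, Oberwolfach Report 21/2018, 1284--1286; arXiv:1805.07172.
\bibitem{Se22} J.-P. Serre, \emph{Groupes de Coxeter finis: involutions et cubes}, Enseign. Math. 68 (2022); arXiv:2012.03689.
\bibitem{Sh} T. Shintani, \emph{Two remarks on irreducible characters of finite general linear groups}, J. Math. Soc. Japan 28 (1976), 396--414.
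\bibitem{Vo} V. Voevodsky, \emph{Motivic cohomology with $\mathbf Z/2$-coefficients}, Publ. Math. IH\'ES 98 (2003), 59--104.
\end{thebibliography}

\end{document}
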